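\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Divisors and fields of definition of isogenous K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

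\begin{abstract}
We give a short proof of Valloni's criterion for a K3 surface isogenous to $X/K$ to descend to the number field $K$. The original proof depends on the Kuga--Satake construction and on Deligne's theorem on absolute Hodge classes. We use instead the Lefschetz $(1,1)$ theorem on nearby surfaces of Picard number $20$. The descent is then read off from a single Galois representation.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{isogeny} between complex K3 surfaces is a Hodge isometry of their rational transcendental lattices. The definition is analytic, so it is not evident how the fields of definition of two isogenous surfaces are related. Valloni settled this with the following criterion \cite[Theorems 1.1 and 4.1]{Val}, and the purpose of this note is to prove it more simply.

\begin{thm}[Valloni]\label{main}
Let $X$ be a K3 surface over a number field $K\subset\C$, and write $\rho_X$ for the representation of $G_K=\Gal(\overline K/K)$ on $\T(X_\C,\A_f)$. Consider a complex K3 surface $Y$ and a Hodge isometry $f\colon\T(Y,\Q)\to\T(X_\C,\Q)$. The triple $(Y,f,\NS(Y))$ can be defined over $K$ if and only if
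\begin{enumerate}
\item $\rho_X$ preserves the lattice $f(\T(Y))\otimes\Zh$, and
\item the resulting action of $G_K$ on $A_Y=\T(Y)^\vee/\T(Y)$ is trivial.
\end{enumerate}
\end{thm}

As in \cite{Val}, to define the triple over $K$ is to give a model of $Y$ over $K$ for which $f$ is $G_K$-equivariant and $G_K$ acts trivially on $\NS(Y)$.

The deepest ingredient in \cite{Val} is that the conjugate of an isogeny by an automorphism of $\C$ is again an isogeny. It is quoted there from the theory of absolute Hodge and motivated classes, where it is obtained from the Kuga--Satake construction and the corresponding theorem for abelian varieties \cite{Del72,Del82,And}. It also follows from the algebraicity of isogenies, proved by Buskin \cite{Bus} and Huybrechts \cite{Huy19} by means of moduli of sheaves. Granting this, Valloni glues two isometries along discriminant forms, obtains isomorphisms $Y\to Y^\sigma$ from the Torelli theorem, and computes that they form a cocycle.

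We keep his outline, Torelli followed by descent, and simplify both halves of the argument. First, conjugation of isogenies turns out to be a statement about divisors. Deform $X$ and $Y$ together with the isogeny. Its conjugate is a flat adelic map which matches rational divisor classes on every fibre, and \textit{the divisors on two suitable fibres span the whole of $\HH^2$}. The conjugate is therefore rational, and a continuity argument shows that it respects Hodge structures (Proposition \ref{conjugation}). This uses no abelian varieties, moduli of sheaves or canonical models of Shimura varieties, and it does not use the theorem of the fixed part.

Second, we write down in advance the Galois representation $r$ that the model must have. Conditions (1) and (2) say exactly that $r$ is integral. The Torelli theorem lifts each $r(\sigma)$ uniquely to $Y$, so there is no gluing and no cocycle computation. We descend directly from $\C$, and so need no preliminary model over $\overline\Q$.

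Conjugating a flat class along with its family is an idea from Deligne's Principle B \cite{Del82}. Voisin \cite{Voi} combines it with the theorem of the fixed part to show that certain Hodge classes are absolute up to a scalar, and that certain loci of pairs with isomorphic Hodge structures are defined over $\overline\Q$. The use of a dense set of K3 surfaces of Picard number $20$ goes back to \cite{PSS}. Rizov \cite{Riz} uses such a set, together with the Shioda--Inose construction and complex multiplication, to descend the period map to $\Q$. We need only the rank of the N\'eron--Severi groups of these surfaces. Finally, the use of rigidity in descent is classical; see for instance \cite[Corollary 1.2]{Mil}.

\subsection{Notation and conventions}
For a complex K3 surface $Z$ we put $\HH(Z)=\HH^2(Z(\C),\Z(1))$, and $\T(Z)$ is the orthogonal complement of $\NS(Z)$. We write $\HH(Z,R)$, $\T(Z,R)$ and $\NS(Z,R)$ for their tensor products with a ring $R$, and $\A_f=\Zh\otimes\Q$. Hodge types are labelled without the Tate twist. All K3 surfaces are projective. For the surface $Y$ of Theorem \ref{main} this is automatic, since by comparison of signatures $\NS(Y)$ contains a class of positive square.

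\section{Preliminaries on conjugation and periods}

This section collects the classical results that we quote. Besides these we use Witt's extension theorem, the Hodge index and Lefschetz $(1,1)$ theorems, the comparison between the \'etale and complex topologies, and Minkowski's lemma that the kernel of $\mathrm{GL}_n(\Z)\to\mathrm{GL}_n(\Z/3)$ is torsion-free.

\subsection{Conjugation and descent}
Let $Z$ be a complex K3 surface, let $\sigma\in\Aut(\C)$, and let $Z^\sigma$ be the base change of $Z$ along $\sigma$. The projection $p_\sigma\colon Z^\sigma\to Z$ is an isomorphism of schemes. Since $\HH(Z,\Zh)$ is an \'etale cohomology group, we get an isometry
\[
\sigma_Z=p_\sigma^*\colon\HH(Z,\Zh)\xrightarrow{\ \sim\ }\HH(Z^\sigma,\Zh).
\]
It takes the class of a line bundle to the class of its conjugate. Hence it identifies the N\'eron--Severi lattices, the ample classes, and the adelic transcendental parts. If $\phi$ is a linear map from $\HH(Y,\Q)$ to $\HH(X,\Q)$, or from $\T(Y,\Q)$ to $\T(X,\Q)$, its \textit{conjugate} is the $\A_f$-linear map
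\[
\phi^\sigma=\sigma_X\circ\phi\circ\sigma_Y^{-1}.
\]

An automorphism of the scheme $Z$ is \textit{$\sigma$-linear} if it covers $\Spec\sigma$. Equivalently, it has the form $p_\sigma\circ g$ for a $\C$-isomorphism $g\colon Z\to Z^\sigma$. A model of $Z$ over a subfield $L$ provides the $\sigma$-linear automorphisms $\id\times\Spec\sigma$ for $\sigma\in\Aut(\C/L)$. It thereby identifies $Z^\sigma$ with $Z$, and $\sigma_Z$ with the usual continuous action of $\sigma|_{\overline L}\in\Gal(\overline L/L)$.

\begin{thm}[Weil \cite{Wei}; see {\cite[Theorem 1.1]{Mil}}]\label{weil}
Let $K\subset\C$ be a number field and $Z$ a complex projective variety. Suppose given $\sigma$-linear automorphisms $a_\sigma$ of $Z$, for $\sigma\in\Aut(\C/K)$, with $a_{\sigma\tau}=a_\tau a_\sigma$. Suppose that $Z$ has a model over a finitely generated extension $L\subset\C$ of $K$ for which $a_\sigma=\id\times\Spec\sigma$ whenever $\sigma$ fixes $L$. Then it has such a model over $K$.
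\end{thm}

\subsection{Periods}
We use the global Torelli theorem in the following form; see \cite{PSS} and \cite[Chapters 7 and 15]{Huy16}.

\begin{thm}\label{torelli}
Let $Z$ and $Z'$ be complex K3 surfaces. A Hodge isometry $\HH(Z')\to\HH(Z)$ that takes an ample class to an ample class is induced by a unique isomorphism $Z\to Z'$.
\end{thm}

By a \textit{family} we mean a smooth projective morphism $\cZ\to B$ with K3 fibres, over a smooth connected complex variety, with a relatively ample class $h\in\Pic(\cZ)\otimes\Q$. Its local period maps $b\mapsto\HH^{2,0}(\cZ_b)$ are holomorphic, with values in the $19$-dimensional domain
\[
D=\{[\omega]\in\mathbf P(h^\perp\otimes\C):\ \omega^2=0,\ \omega\cdot\overline\omega>0\}.
\]
The map $[\omega]\mapsto\langle\operatorname{Re}\omega,\operatorname{Im}\omega\rangle$ makes $D$ a double cover of the open set of positive definite planes in the Grassmannian $\mathrm{Gr}(2,h^\perp\otimes\R)$. We call the plane attached to a surface its \textit{period plane}. Its orthogonal complement in $\HH^2$ is the real part of $\HH^{1,1}$.

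Call a family \textit{complete} if its local period maps are submersions. By the local Torelli theorem, this means that the Kodaira--Spencer map has rank $19$ everywhere. That condition is algebraic, so conjugates of complete families are complete. Every K3 surface with a rational ample class is a fibre of a complete family: embed it by a large multiple of the class, and take a neighborhood of the corresponding point of the Hilbert scheme \cite[Chapters 5 and 6]{Huy16}.

The last result says that period maps are algebraic. It is also one of the steps in the Kuga--Satake approach \cite[Th\'eor\`eme 5.1]{Del72}.

\begin{thm}[Baily--Borel \cite{BB}, Borel \cite{Bor}]\label{borel}
If $\Gamma$ is a torsion-free arithmetic subgroup of $\mathrm O(h^\perp)$, then $\Gamma$ acts freely on $D$ and $\Gamma\backslash D$ is a smooth quasi-projective variety. Every holomorphic map from a smooth complex variety to $\Gamma\backslash D$ is algebraic.
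\end{thm}

\section{Galois action on isogenies}

In this section $X$ and $Y$ are arbitrary complex K3 surfaces and $f\colon\T(Y,\Q)\to\T(X,\Q)$ is a Hodge isometry. We first put $f$ in a family, by the usual construction of a Hecke correspondence.

\begin{lemma}\label{family}
There are complete families $\cX$ and $\cY$ over a common base $S$, with fibres $X$ and $Y$ at a point $0$, and Hodge isometries $\phi_s\colon\HH(\cY_s,\Q)\to\HH(\cX_s,\Q)$ forming an isomorphism of local systems on $S(\C)$, such that $\phi_0$ extends $f$.
\end{lemma}

\begin{proof}
By Witt's theorem $f$ extends to an isometry $\phi\colon\HH(Y,\Q)\to\HH(X,\Q)$. Any such extension is a Hodge isometry, as it matches the orthogonal complements $\NS(Y,\Q)$ and $\NS(X,\Q)$.

Let $h$ be ample on $Y$. We can arrange that $v=\phi(h)$ is ample. If it is not, take a real ample class $w$ with $w^2=v^2$. Then $(v-w)^2=2v\cdot(v-w)$ is nonzero, because $v^\perp$ is negative definite in $\NS(X,\R)$. The reflection in $v-w$ takes $v$ to $w$. The ample cone is open, so it suffices to compose $\phi$ with the reflection in a vector of $\NS(X,\Q)$ close to $v-w$.

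Identify $\HH(Y,\Q)$ and $\HH(X,\Q)$ by $\phi$, and call this space $V$. Let $\Gamma$ be the group of isometries of $V$ which fix $h$, preserve both $\HH(X)$ and $\HH(Y)$, and are trivial on $\HH(Y,\Z/3)$. It is torsion-free, and it has finite index in the stabilizer of $h$ in the isometry group of either lattice.

Choose complete families through $(X,h)$ and $(Y,h)$, with bases $B$ and $B'$. After passing to finite \'etale covers, both have monodromy in $\Gamma$. By Theorem \ref{borel} their period maps are smooth morphisms $B\to\Gamma\backslash D\leftarrow B'$, and the two base points have the same image. Let $S$ be the connected component of the fibre product that contains this pair of points. It is smooth over $B$ and $B'$, so the two families remain complete over $S$. Their variations of Hodge structure are both pulled back from the tautological one on $\Gamma\backslash(D\times V)\to\Gamma\backslash D$, and this gives the $\phi_s$.
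\end{proof}

\begin{prop}\label{conjugation}
For every $\sigma\in\Aut(\C)$, the conjugate $f^\sigma$ restricts to a Hodge isometry $\T(Y^\sigma,\Q)\to\T(X^\sigma,\Q)$.
\end{prop}

\begin{proof}
Conjugate the families of Lemma \ref{family}. Let $\Delta\subset S^\sigma(\C)$ be a small ball around $\sigma(0)$, and let $X_t$ and $Y_t$ be the fibres of $\cX^\sigma$ and $\cY^\sigma$ at $t\in\Delta$. Parallel transport identifies their cohomology with that of $X^\sigma$ and $Y^\sigma$. It suffices to show that the isometry
\[
\psi=\phi_0^\sigma\colon\HH(Y^\sigma,\A_f)\to\HH(X^\sigma,\A_f)
\]
is rational and respects the Hodge structures.

A nonzero multiple of $(\phi_s)$ is integral. Its reductions modulo all integers are morphisms of locally constant \'etale sheaves on $S$, which we can pull back along $S^\sigma\to S$. Thus the conjugates $\phi_s^\sigma$ are again flat: $\phi_s^\sigma=\psi$ whenever $\sigma(s)\in\Delta$. Each $\phi_s$ matches rational divisor classes by the Lefschetz $(1,1)$ theorem, and conjugation preserves divisor classes. Therefore
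\begin{equation}\label{divisors}
\psi(\NS(Y_t,\Q))=\NS(X_t,\Q)\qquad\text{for all }t\in\Delta.
\end{equation}

Let $P_t$ and $Q_t$ be the period planes of $Y_t$ and $X_t$. Since $\cY^\sigma$ is complete, $t\mapsto P_t$ is a continuous open map to the Grassmannian of planes in the $21$-dimensional primitive cohomology. Rational planes are dense in the Grassmannian, so the set $\Delta_0$ of those $t$ with $P_t$ rational is dense in $\Delta$. For $t\in\Delta_0$ we have $\NS(Y_t,\R)=P_t^\perp$, again by Lefschetz.

The planes meeting a given plane only in $0$ form a dense open set, so there are $t,t'\in\Delta_0$ with $P_t\cap P_{t'}=0$. Taking orthogonal complements gives
\[
\NS(Y_t,\Q)+\NS(Y_{t'},\Q)=\HH(Y^\sigma,\Q).
\]
By \eqref{divisors}, $\psi$ is rational.

For $t\in\Delta_0$, \eqref{divisors} now gives $\psi(P_t^\perp)\subset Q_t^\perp$, whence $\psi(P_t)=Q_t$. By continuity this holds for all $t\in\Delta$. So $\psi(\HH^{2,0}(Y_t))$ is one of the two isotropic lines $\HH^{2,0}(X_t)$ and $\HH^{0,2}(X_t)$ of $Q_t\otimes\C$, and the same alternative holds throughout the connected set $\Delta$. In the second case the submersion $t\mapsto\HH^{2,0}(Y_t)$ would be both holomorphic and antiholomorphic, hence constant, which is absurd. Thus $\psi$ respects the Hodge structures.
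\end{proof}

\section{Fields of definition}

We return to the setting of Theorem \ref{main}. The group $G=\Aut(\C/K)$ surjects onto $G_K$, and we let it act on $\HH(Y,\A_f)=\T(Y,\A_f)\oplus\NS(Y,\A_f)$ by
\[
r(\sigma)=\bigl(f^{-1}\rho_X(\sigma)f\bigr)\oplus\id.
\]
By definition, $(Y,f,\NS(Y))$ can be defined over $K$ exactly when $Y$ has a model over $K$ whose Galois representation is $r$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\T(Y)$ is primitive in the unimodular lattice $\HH(Y)$, the orthogonal projection of $\HH(Y)$ to $\T(Y,\Q)$ is $\T(Y)^\vee$. Hence
\[
(r(\sigma)-1)\,\HH(Y,\Zh)=(r(\sigma)-1)\,\T(Y,\Zh)^\vee\subset\T(Y,\A_f).
\]
Conditions (1) and (2) together say that for every $\sigma$ this module lies in $\T(Y,\Zh)=\T(Y,\A_f)\cap\HH(Y,\Zh)$. So they hold if and only if $r$ preserves $\HH(Y,\Zh)$. In particular they are necessary.

Assume now that they hold. For $\sigma\in G$ consider the isometry
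\[
u=r(\sigma)\circ\sigma_Y^{-1}\colon\HH(Y^\sigma,\Zh)\xrightarrow{\ \sim\ }\HH(Y,\Zh).
\]
On the algebraic part it is conjugation of line bundles by $\sigma^{-1}$, which preserves ampleness. On the transcendental part it is $f^{-1}\circ f^\sigma$. By Proposition \ref{conjugation}, $u$ is a rational Hodge isometry, and it is integral because $\Q\cap\Zh=\Z$. By Theorem \ref{torelli}, $u=g^*$ for a unique isomorphism $g\colon Y\to Y^\sigma$. In other words, there is a unique $\sigma$-linear automorphism $a_\sigma=p_\sigma\circ g$ of $Y$ with
\[
a_\sigma^*=r(\sigma).
\]
As $r$ is a homomorphism, uniqueness gives $a_{\sigma\tau}=a_\tau a_\sigma$.

It remains to check the last hypothesis of Theorem \ref{weil}. Choose a finitely generated extension $L\subset\C$ of $K$ over which $Y$ and an ample line bundle on it have a model. Let $h$ be the class of this bundle, and put $b_\sigma=\id\times\Spec\sigma$ for $\sigma\in\Aut(\C/L)$. After a finite extension of $L$, both $b_\sigma^*$ and $r(\sigma)$ are trivial on $\HH(Y,\Z/3)$ for all such $\sigma$. Then $c=a_\sigma^{-1}b_\sigma$ is a $\C$-automorphism of $Y$ that fixes $h$ and is trivial on $\HH(Y,\Z/3)$. The integral isometry $c^*$ preserves the positive definite $3$-space spanned by $h$ and the period plane, as well as its negative definite complement. So $c^*$ has finite order, and it is the identity by Minkowski's lemma. By Theorem \ref{torelli}, $a_\sigma=b_\sigma$.

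Theorem \ref{weil} now gives a model of $Y$ over $K$ whose Galois representation is $\sigma\mapsto a_\sigma^*=r(\sigma)$, as required.
\end{proof}

\end{document}
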